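\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rq}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\overline{\nu}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Propagation of chaos for Lévy-driven McKean-Vlasov SDEs]{Optimal propagation of chaos for McKean-Vlasov SDEs driven by Lévy processes: a necessary and sufficient condition on the noise}
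\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mean-field particle systems on $\R^d$ driven by an arbitrary Lévy process with characteristic exponent $\psi$, and interacting through a convolution kernel which is only bounded and measurable. For regular initial densities, we determine the noises for which propagation of chaos holds uniformly over bounded families of kernels: they are exactly those for which $\Rea\psi(\xi)/|\xi|\to\infty$. In this case, the time-integrated relative entropy of $k$ particles among $N$ is $O(k^2/N^2)$, which is optimal. Otherwise, even the weak convergence of the law of one particle fails to be uniform. The Cauchy process lies on the boundary: the optimal rate holds for weak interactions, and uniform convergence fails for strong ones. The main tool is a dimension-free entropy inequality which replaces Girsanov's theorem. It requires no heat kernel estimate, scaling, symmetry or moment.
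\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Z$ be a Lévy process on $\R^d$, with $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. We study the McKean-Vlasov Stochastic Differential Equation (SDE)
\begin{equation}\label{MV}
dX_t=b(t,X_t,[X_t])\,dt+dZ_t,\quad t\in[0,T],\qquad [X_0]=f_0,
\end{equation}
where $[X]$ stands for the law of $X$, together with the particle system
\begin{equation}\label{PS}
dX^{i,N}_t=b(t,X^{i,N}_t,\mu^N_t)\,dt+dZ^i_t,\quad 1\le i\le N,\qquad \mu^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},
\end{equation}
where the $(X^{i,N}_0,Z^i)$ are independent copies of $(X_0,Z)$. The model drift is $b(t,x,\mu)=\int K(t,x-y)\,d\mu(y)$, with $K$ bounded and measurable. Propagation of chaos means that the law $F^{k,N}_t$ of the first $k$ particles approaches $f_t^{\otimes k}$, where $f_t:=[X_t]$. Since no regularity of $K$ is available, this convergence has to be produced by the noise. We ask which noises produce it, and at which rate.

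For Brownian motion the answer is known. Bounded measurable interactions were treated with Girsanov's theorem by Lacker \cite{La18} and Jabir \cite{Ja}, and with the relative entropy method by Jabin and Wang \cite{JW}. Lacker \cite{La23} then found, by means of a hierarchy of entropies, that the optimal bound is $H(F^{k,N}_t|f_t^{\otimes k})\le Ck^2/N^2$. His method has been extended to singular kernels by Wang \cite{Wa} and to non-pairwise interactions by Arnese and Lacker \cite{AL}.

For jump noises, the quantitative results that we know of need a continuous interaction. Lipschitz coefficients are handled by coupling, see Jourdain, Méléard and Woyczynski \cite{JMW} and El Jeddaoui \cite{EJ}. For stable noises and Hölder drifts, strong propagation of chaos is studied by Huang and Yang \cite{HY} and by Hao, Ren and Wu \cite{HRW}. Our starting point is the work of Cavallazzi \cite{Ca}. For a rotationally invariant $\alpha$-stable noise with $\alpha\in(1,2)$ and an $\eta$-Hölder drift, he bounds the error on the law of one particle by $N^{-\gamma}$, where $\gamma\le1$ and $\gamma<(2\alpha-2)\wedge(\eta+\alpha-1)$. This exponent vanishes as $\alpha\downarrow1$, and the proof rests on pointwise estimates on the stable density. Huang, Yang and Yuan \cite{HYY} mention propagation of chaos in relative entropy as an open question for Lévy noises. The Brownian arguments do not apply. Adding a drift to a pure jump Lévy process makes its law on the path space singular, and the entropy dissipation of the jumps does not control the Fisher information.

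The aim of this work is to answer the question for all Lévy processes. The answer depends on the single number
\begin{equation}\label{kappa}
\kappa:=\liminf_{|\xi|\to\infty}\frac{\Rea\psi(\xi)}{|\xi|}\in[0,\infty].
\end{equation}
If $\kappa=\infty$ and $f_0$ is a regular density, we prove in Theorem \ref{T3} that
\[
\int_0^TH\big(F^{k,N}_t\,\big|\,f_t^{\otimes k}\big)\,dt\le C\,\frac{k^2}{N^2},\qquad 1\le k\le N,
\]
where $C$ depends on $K$ only through $\|K\|_\infty$. The same holds for small kernels if $0<\kappa<\infty$. Conversely, we prove in Theorem \ref{T4} that on a ball $\{\|K\|_\infty\le B\}$ with $B>2\kappa$, the worst error does not tend to zero, even among smooth kernels. There is thus no intermediate behavior: a Lévy noise which propagates chaos uniformly on every ball does so at the Brownian rate. The condition $\kappa=\infty$ already appears in the work of Kurenok \cite{Ku}, as a sufficient condition for weak existence for one-dimensional SDEs with bounded drift.

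Let us describe the method. When the entropy of a density $F$ is differentiated in time, an error $\gamma$ on the drift contributes $\int\gamma\cdot\nabla F=2\int(\gamma\sqrt F)\cdot\nabla\sqrt F$. We put half a derivative on each factor. By Plancherel's theorem, the Dirichlet form of $Z$ controls half a derivative at high frequencies precisely when $\kappa>0$. The difficulty is that $\gamma$ has no regularity. We therefore let the noise run for an additional time $\tau$. This replaces $\gamma$ by a conditional expectation, which is a reverse martingale in $\tau$. Its bracket controls the missing half derivative, and its total bracket is at most $\int|\gamma|^2F$. Integrating over $\tau$ gives an entropy inequality whose constants do not depend on the number of particles (Theorem \ref{T1}). Differentiating convex functionals along a semigroup is classical, see \cite{BGL}. The passage from Theorem \ref{T1} to the rate $k^2/N^2$ follows the hierarchy of \cite{La23}, which we sum against polynomial weights as in \cite{Wa}. The counterexamples are based on the instability of the incoherent state in the Kuramoto model \cite{SM}.

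Section \ref{S2} contains the statements. The entropy inequality is proved in Section \ref{S3}. We study the limiting equation in Section \ref{S4} and the particle system in Section \ref{S5}. The lower bounds are proved in Section \ref{S6}. Appendix \ref{SA} contains two lemmas on the Dirichlet form of $Z$.

\medskip
\textbf{Notations}
\begin{enumerate}
\item[-] $H(\mu|\mu')$ is the relative entropy and $\|\mu-\mu'\|_{TV}$ is the total mass of $|\mu-\mu'|$. We use Pinsker's inequality $\|\mu-\mu'\|_{TV}^2\le2H(\mu|\mu')$ and the Donsker-Varadhan inequality $\int\varphi\,d\mu\le H(\mu|\mu')+\log\int e^\varphi\,d\mu'$.
\item[-] $\mathcal C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives.
\item[-] A probability density $g$ is \emph{regular} if it is smooth and positive, and $\pa^\alpha g/g$ is bounded for every multi-index $\alpha$.
\item[-] $\rho$ is the density proportional to $\exp(-\sqrt{1+|x|^2})$, and $\rho_\delta:=\delta^{-d}\rho(\cdot/\delta)$. For every probability measure $\mu$, the density $\rho_\delta*\mu$ is regular.
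\item[-] $\nu$ is the Lévy measure of $Z$ and $\Sigma$ its Gaussian covariance matrix. If $q$ is smooth and $q(z)=O(|z|^2)$ at the origin, we set
\[
\nb[q]:=\int_{|z|\le1}q(z)\,d\nu(z)+\frac12\operatorname{tr}\big(\Sigma\nabla^2q(0)\big).
\]
This is a positive linear functional. It always acts on the variable $z$.
\item[-] $\Psi(\xi):=\nb[1-\cos(\xi\cdot z)]$. Since $\Rea\psi-\Psi$ is bounded, $\Psi$ can replace $\Rea\psi$ in \eqref{kappa}.
\item[-] $\varphi^z:=\varphi(\cdot-z)$, $\Delta_z\varphi:=\varphi^z-\varphi$ and $\Gamma(\varphi):=\nb[|\Delta_z\varphi|^2]$. Note that
\begin{equation}\label{Leib}
\Gamma(\varphi\chi)\le2\|\varphi\|_\infty^2\Gamma(\chi)+2|\chi|^2\Gamma(\varphi).
\end{equation}
\item[-] For a density $g$, we set $\|\varphi\|_g^2:=\int|\varphi|^2g$ and $\EE_g(\varphi):=\int\Gamma(\varphi)\,g$.
\item[-] $C$ and $c$ are positive constants whose values may vary.
\end{enumerate}

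\section{Overview of the main results and comments}\label{S2}

\subsection{A dimension-free entropy inequality}

The positivity of $\kappa$ is used in the following form.

\begin{Def}
A pair $(\eps,\lambda)$ with $\eps>0$ and $\lambda\ge1+\eps^2$ is \emph{admissible} if
\begin{equation}\label{adm}
|\xi|^2\le\Psi(\xi)\big(\eps^2\Psi(\xi)+\lambda\big)\quad\text{for all }\xi\in\R^d.
\end{equation}
\end{Def}

If $|\xi|\le\eps\Psi(\xi)$ for $|\xi|\ge R$, then $(\eps,1+\eps^2+4\eps R)$ is admissible. Indeed, for $0<|\xi|<R$, choose an integer $n$ with $R\le n|\xi|\le2R$. Then $\Psi(\xi)\ge\Psi(n\xi)/n^2\ge|\xi|^2/(4\eps R)$. Hence every $\eps>1/\kappa$ belongs to an admissible pair. For entropy estimates at a fixed time, we use the stronger condition
\begin{equation}\label{log}
\Rea\psi(\xi)\ge|\xi|(\log|\xi|)^p\quad\text{for some }p>\tfrac12\text{ and all large }|\xi|.
\end{equation}

Let $B>0$ and $M\ge1$. Let $b_t(x)$ be a measurable vector field, bounded by $B$ and $B$-Lipschitz in $x$. Suppose that the solution to $d\overline X_t=b_t(\overline X_t)\,dt+dZ_t$ has densities $(f_t)_{t\in[0,T]}$ such that each $\log f_t$ is $M$-Lipschitz. Consider a process $\mathbf X=(X^1,\dots,X^k)$ such that
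\begin{equation}\label{pert}
dX^i_t=\big(b_t(X^i_t)+e^i_t\big)\,dt+dZ^i_t,\qquad[\mathbf X_0]=f_0^{\otimes k}.
\end{equation}
Here the $Z^i$ are independent copies of $Z$, forming a Lévy process with respect to a filtration to which $\mathbf X$ is adapted. The $e^i$ are progressively measurable, with $|e^i_t|\le B$. We set
\[
\overline e^i_t(\mathbf x):=\E[e^i_t\,|\,\mathbf X_t=\mathbf x],\qquad Q(t):=\sum_{i=1}^k\E|\overline e^i_t(\mathbf X_t)|^2,\qquad H(t):=H\big([\mathbf X_t]\,\big|\,f_t^{\otimes k}\big).
\]

\begin{Thm}[Entropy inequality]\label{T1}
Assume that $\kappa>0$. There exist $c_0,C_0>0$, depending only on $Z$ and $M$, such that the following holds for all $k\ge1$. If $(\eps,\lambda)$ is admissible and $\eps B\le c_0$, then, with $\theta:=C_0\lambda/\eps^2$,
\begin{equation}\label{EI}
\int_0^Te^{-\theta t}H(t)\,dt\le C_0\,\eps^2\int_0^Te^{-\theta t}Q(t)\,dt.
\end{equation}
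Under \eqref{log}, there is a nonnegative $\varpi\in L^1(0,T)$, depending only on $Z,M,B,T$, such that
\begin{equation}\label{EI2}
H(t)\le\int_0^t\varpi(t-s)\,Q(s)\,ds\quad\text{for all }t\in[0,T].
\end{equation}
\end{Thm}

The proof is in Section \ref{S3}.

\subsection{Well-posedness and regularity of the limiting equation}

We allow a nonlinear dependence on the convolution. Fix an integer $d'\ge d\vee3$.

\begin{Def}
For $B>0$, $\BB(B)$ is the class of drifts
\[
b(t,x,\mu)=\Phi\big(t,x,K_t*\mu(x)\big),\qquad K_t*\mu(x):=\int_{\R^d}K(t,x-y)\,d\mu(y),
\]
which satisfy the two following conditions.
\begin{enumerate}
\item The kernel $K:[0,T]\times\R^d\to\R^{d'}$ is measurable and $|K|\le1$.
\item The map $\Phi(t,x,\zeta)\in\R^d$, defined for $|\zeta|\le1$, is measurable and of class $\mathcal C_b^\infty$ in $(x,\zeta)$, uniformly in $t$. Its partial derivatives in $(x,\zeta)$ of order $0$ to $3$ are bounded by $B$.
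\end{enumerate}
The kernel is called \emph{smooth} if $K(t,\cdot)\in\mathcal C_b^\infty$ uniformly in $t$.
\end{Def}

Linear maps $\Phi$ give all pairwise convolution interactions bounded by $B$. In dimension one, the Heaviside kernel gives rank-based models, which approximate fractional conservation laws \cite{JR}. For smooth kernels, \eqref{MV} and \eqref{PS} are strongly well-posed by the usual fixed point argument \cite{Sz}. No moment is needed, since the noise is additive and the drift is bounded.

\begin{Thm}[Limiting equation]\label{T2}
Assume that $\kappa>0$ and that $f_0$ is regular. There exists $B_0=B_0(Z,T,f_0,d')\in(0,\infty]$, equal to $\infty$ if $\kappa=\infty$, such that the following holds for $B<B_0$ and $b\in\BB(B)$. Equation \eqref{MV} has a strong solution, which is unique pathwise and in law. Moreover, $b_t:=b(t,\cdot,f_t)$ and $\log f_t$ are Lipschitz, with constants depending only on $Z,T,f_0,d',B$.
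\end{Thm}

This is proved in Section \ref{S4}.

\subsection{Optimal propagation of chaos}

Let $\overline X^i$ be the solution to \eqref{MV} driven by $(X^{i,N}_0,Z^i)$. We write $W_1$ for the supremum of the difference of expectations over bounded $1$-Lipschitz functions.

\begin{Thm}[Optimal propagation of chaos]\label{T3}
In Theorem \ref{T2}, one can choose $B_0$, still equal to $\infty$ if $\kappa=\infty$, so that the following also holds. For every $b\in\BB(B)$ and $N\ge1$, the system \eqref{PS} has an exchangeable weak solution. There exists $C=C(Z,T,f_0,d',B)$ such that every such solution satisfies
\begin{equation}\label{main}
\int_0^TH\big(F^{k,N}_t\,\big|\,f_t^{\otimes k}\big)\,dt\le C\,\frac{k^2}{N^2},\qquad1\le k\le N,
\end{equation}
and
\begin{equation}\label{main2}
\sup_{t\le T}W_1\big(F^{1,N}_t,f_t\big)\le\frac CN,\qquad\E\sup_{t\le T}\big|X^{1,N}_t-\overline X^1_t\big|^2\le\frac CN.
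\end{equation}
Under \eqref{log}, the integral in \eqref{main} can be replaced by the supremum over $t\in[0,T]$.
\end{Thm}

The proof is given in Section \ref{S5}. Any weak solution becomes exchangeable after a uniformly random relabelling of the particles. The next result shows that no choice of the noise improves \eqref{main}.

\begin{Prop}\label{P1}
For every Lévy process $Z$ and all $B,T>0$, there exist a regular $f_0$, a drift in $\BB(B)$ with smooth kernel and $c>0$ such that $H(F^{k,N}_t|f_t^{\otimes k})\ge c\,t^2k^2/N^2$ for all large $N$, all $2\le k\le N$ and all $t\le T$.
\end{Prop}

\subsection{Failure of propagation of chaos and classification of the noises}

For $\xi\ne0$, consider the pairwise drift
\begin{equation}\label{Kur}
b^\xi(x,\mu):=-B\frac{\xi}{|\xi|}\int_{\R^d}\sin\big(\xi\cdot(x-y)\big)\,d\mu(y),
\end{equation}
which belongs to $\BB(B)$.

\begin{Thm}[Failure of uniform propagation of chaos]\label{T4}
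Assume that $\kappa<\infty$, and let $B>2\kappa$ and $T>0$.
\begin{enumerate}
\item There exist $c>0$ and $N_0$, depending only on $\kappa$ and $B$, with the following property. For every density $f_0$ and every $N\ge N_0$, there is $\xi$ such that, for the drift $b^\xi$,
\[
\int_0^T\big\|F^{2,N}_t-f_t^{\otimes2}\big\|_{TV}\,dt\ge cT.
\]
\item There exist a regular $f_0$, a function $\varphi\in\mathcal C_b^\infty$ and $c>0$ such that, for every $N$, some drift in $\BB(B)$ with smooth kernel satisfies $\E\varphi(X^{1,N}_T)-\int\varphi f_T\ge c$.
\end{enumerate}
\end{Thm}

Proposition \ref{P1} and Theorem \ref{T4} are proved in Section \ref{S6}. Combining Theorems \ref{T3} and \ref{T4} gives our main result.

\begin{Thm}[Classification]\label{T5}
For a Lévy process $Z$ on $\R^d$, the following assertions are equivalent. The suprema run over the drifts in $\BB(B)$ with smooth kernel.
\begin{enumerate}
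\item $\Rea\psi(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.
\item For all $B,T>0$, all regular $f_0$ and all $\varphi\in\mathcal C_b^\infty$,
\[
\lim_{N\to\infty}\sup_b\Big|\E\varphi(X^{1,N}_T)-\int\varphi f_T\Big|=0.
\]
\item For all $B,T>0$ and all regular $f_0$, there is $C$ such that, for $1\le k\le N$,
\[
\sup_b\int_0^TH\big(F^{k,N}_t\,\big|\,f_t^{\otimes k}\big)\,dt\le C\,\frac{k^2}{N^2}.
\]
\end{enumerate}
When they hold, (2) and (3) extend to all measurable kernels.
\end{Thm}

\begin{Rq}
For a non-degenerate $\alpha$-stable process, cylindrical or not, $\kappa$ is infinite if $\alpha>1$, positive and finite if $\alpha=1$, and zero if $\alpha<1$. For $\alpha=1$, Theorems \ref{T3} and \ref{T4} thus exhibit a transition in the strength of the interaction. We do not identify its exact location. Theorem \ref{T3} also covers Lévy measures far from stable ones. An example on $\R$ is the one-sided atomic measure $\sum_{n\ge1}n2^n\delta_{2^{-n}}$, which satisfies \eqref{log}.
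\end{Rq}

\begin{Rq}
In comparison with \cite{Ca}, the noise is general, the kernel may be discontinuous, all $k\le N$ are covered, and the rate does not deteriorate near the threshold. On the other hand, \cite{Ca} allows drifts without convolution structure and initial laws without density, so its results are not contained in ours. The assumption on $f_0$ is of the type used in \cite{JW}, and it holds for $\rho_\delta*\mu$ with any $\mu$.
\end{Rq}

\section{A dimension-free entropy inequality}\label{S3}

We prove Theorem \ref{T1}. In Steps 1 to 4, the constants depend only on $Z$ and $M$.

\medskip\noindent\textbf{Step 1: Regularization.}
Let $Z^0$ be the centered Lévy process obtained from $Z$ by removing the jumps larger than $1$. We denote by $L^*$ and $L_0^*$ the adjoints of the generators of $Z$ and $Z^0$, so that $L_0^*\varphi=\nb[\Delta_z\varphi+z\cdot\nabla\varphi]$. Fix $\delta\in(0,1/(2M))$ and set $\pi_\tau:=\rho_\delta*[Z^0_\tau]$. For $t\in[0,T]$ and $\tau\ge0$, define
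\begin{gather*}
F:=\pi_\tau^{\otimes k}*[\mathbf X_t],\qquad J_i:=\pi_\tau^{\otimes k}*\Big(\big(b_t(x_i)+\overline e^i_t(\mathbf x)\big)[\mathbf X_t](d\mathbf x)\Big),\\
g:=\pi_\tau*f_t,\qquad\beta:=\frac{\pi_\tau*(b_tf_t)}g,\qquad\beta_i(\mathbf x):=\beta(x_i),\qquad G:=g^{\otimes k},\\
h:=\frac FG,\qquad u:=\sqrt h,\qquad\gamma_i:=\frac{J_i}F-\beta_i.
\end{gather*}
Since $|\nabla f_t|\le Mf_t$ and $|\nabla(b_tf_t)|\le CBf_t$, we have
\begin{equation}\label{basic}
|\nabla g|\le Mg,\qquad|\nabla\beta|\le CB,\qquad|\gamma_i|\le3B.
\end{equation}
Convolutions commute with $L^*$, so Itô's formula gives
\[
\pa_tF=\sum_i\big(L_i^*F-\dv_iJ_i\big),\qquad\pa_tG=\sum_i\big(L_i^*G-\dv_i(\beta_iG)\big),
\]
where the index $i$ indicates the variable on which an operator acts. Each of $F$, $J_i$, $G$ and $\beta_iG$ solves $\pa_\tau\varphi=\mathbf L\varphi$, with $\mathbf L:=\sum_jL^*_{0,j}$.

The computations below are justified as follows. The densities $F$ and $G$ are regular, and every space derivative of $J_i$ is bounded by a multiple of $F$. The drifts are bounded and $\log\pi_\tau$ is $\delta^{-1}$-Lipschitz, so both $F$ and $G$ are comparable to $(\pi_\tau*f_0*[Z_t])^{\otimes k}$. Hence $h$, $1/h$ and $\gamma_i$ belong to $\mathcal C_b^\infty$, uniformly in $(t,\tau)$ for fixed $k$ and $\delta$. Derivatives in $t$ are understood in the integrated sense, and they are continuous in $\tau$.

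In a term carrying the index $i$, the shift by $z$ acts on $x_i$. We introduce four functions of $(t,\tau)$:
\begin{align*}
\HH&:=\int F\log h,&D&:=\sum_i\int\nb\Big[G^z\Big(h^z\log\frac{h^z}h-h^z+h\Big)\Big],\\
\QQ&:=\sum_i\int|\gamma_i|^2F,&A&:=\sum_i\int\nb\big[F^z|\Delta_z\gamma_i|^2\big].
\end{align*}
The functions $\HH$ and $\QQ$ are bounded, and $\HH(0,\cdot)=0$. We have $s\log(s/r)-s+r\ge(\sqrt s-\sqrt r)^2$, and $e^{-M}\le G^z/G\le e^M$ for $|z|\le1$. Therefore
\begin{equation}\label{Du}
\sum_i\int G\,\nb\big[|\Delta_zu|^2\big]\le CD.
\end{equation}

\medskip\noindent\textbf{Step 2: Derivatives of the entropy.}
Lemma \ref{LA1}, applied in each variable, gives
\[
\pa_\tau\HH=-D,\qquad\pa_t\HH\le-D+\Theta,\qquad\Theta:=\sum_i\int G\,\gamma_i\cdot\nabla_ih=2\sum_i\int G\,(\gamma_iu)\cdot\nabla_iu.
\]
Since $\Delta_z(\gamma_iu)=u^z\Delta_z\gamma_i+\gamma_i\Delta_zu$, it follows from \eqref{basic} and \eqref{Du} that
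\[
\sum_i\int G\,\nb\big[|\Delta_z(\gamma_iu)|^2\big]\le C(A+B^2D).
\]
We apply Lemma \ref{LA2} in the variable $x_i$, with $a=\gamma_iu$ and $v=u$. We then use the Cauchy-Schwarz inequality in $i$ and in the other variables. This yields
\[
\Theta\le C\big(\eps^2A+\eps^2B^2D+\lambda\QQ\big)^{1/2}D^{1/2},
\]
and therefore
\begin{equation}\label{dH}
\pa_t\HH\le-\tfrac12D+C\big(\eps^2A+\eps^2B^2D+\lambda\QQ\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Control of $A$.}
Since $\gamma_iF=J_i-\beta_iF$, we have
\[
R_i:=(\pa_\tau-\mathbf L)(\gamma_iF)=\mathbf L(\beta_iF)-\beta_i\mathbf LF-F\pa_\tau\beta_i.
\]
The right-hand side vanishes if $F$ is replaced by $G$. Subtracting $h$ times this vanishing expression, we obtain
\[
R_i=\nb\big[\Delta_z\beta_i\,(F^z-hG^z)\big]=\nb\big[G^z\,\Delta_z\beta_i\,\Delta_zh\big].
\]
We have $|\Delta_zh|\le|\Delta_zu|\,(2u+|\Delta_zu|)$. By \eqref{basic} and Young's inequality, for $|z|\le1$,
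\[
G^z\,|\gamma_i|\,|\Delta_z\beta_i|\,|\Delta_zh|\le CB^2G\,|\Delta_zu|^2+|z|^2|\gamma_i|^2F.
\]
Now $\pa_\tau\QQ=\sum_i\int\big(2\gamma_i\cdot\mathbf L(\gamma_iF)-|\gamma_i|^2\mathbf LF+2\gamma_i\cdot R_i\big)$. By Lemma \ref{LA1}, each operator $L^*_{0,j}$ makes a nonpositive contribution to the first two terms. Keeping only $j=i$ and using \eqref{Du}, we get
\begin{equation}\label{dQ}
\pa_\tau\QQ\le-A+CB^2D+C\QQ.
\end{equation}
We use \eqref{dQ} to eliminate $A$ from \eqref{dH}, recalling that $\lambda\ge\eps^2$. If $\eps B\le c_0$ with $c_0$ small enough, the coefficient of $D$ is at most $-1/4$. Since $D=-\pa_\tau\HH$, we arrive at
\begin{equation}\label{key}
\pa_t\HH-\tfrac14\pa_\tau\HH\le-C_1\eps^2\pa_\tau\QQ+C_2\lambda\QQ.
\end{equation}

\medskip\noindent\textbf{Step 4: Proof of \eqref{EI}.}
Multiply \eqref{key} by $e^{-\theta t-4\theta\tau}$ and integrate by parts on $[0,T]\times[0,\infty)$. On the left, the two double integrals of $\HH$ cancel, and the boundary term at $t=T$ is nonnegative. Hence
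\[
\frac14\int_0^Te^{-\theta t}\HH(t,0)\,dt\le C_1\eps^2\int_0^Te^{-\theta t}\QQ(t,0)\,dt+(C_2\lambda-4C_1\theta\eps^2)\iint e^{-\theta t-4\theta\tau}\QQ.
\]
The last term is nonpositive if $C_0$ is large enough.

It remains to let $\delta\to0$. Let $\mathbf Y$ be the sum of $\mathbf X_t$ and of an independent variable with density $\rho_\delta^{\otimes k}$. At $\tau=0$,
\[
\gamma_i(\mathbf Y)=\E[\overline e^i_t(\mathbf X_t)|\mathbf Y]+\E[b_t(X^i_t)-b_t(Y^i)|\mathbf Y]+(b_t-\beta)(Y^i),
\]
and
\[
|b_t-\beta|\le B\,\frac{\int|y|e^{M|y|}\rho_\delta(y)\,dy}{\int e^{-M|y|}\rho_\delta(y)\,dy}\le CB\delta.
\]
Thus $\QQ(t,0)^{1/2}\le Q(t)^{1/2}+CB\sqrt k\,\delta$. By lower semicontinuity, $H(t)\le\liminf_{\delta\to0}\HH(t,0)$. Fatou's lemma gives \eqref{EI}.

\medskip\noindent\textbf{Step 5: Proof of \eqref{EI2}.}
The constants may now depend on $B$ and $T$. For $s>0$, set $R(s):=R_0+s^{-1/2}$ and $\eps(s):=2(\log R(s))^{-p}$. For $R_0$ large, $\eps(s)B\le c_0$, and \eqref{log} provides an admissible pair $(\eps(s),\lambda(s))$ with $\lambda(s)\le CR(s)$.

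Fix $t_1\le T$ and $\sigma\in(0,1/4)$. Since $\pa_\tau\HH\le0$, the derivative of $t\mapsto\HH(t,\sigma(t_1-t))$ is at most the left-hand side of \eqref{key}. At time $t$, we use \eqref{key} with the pair corresponding to $s=t_1-t$. We integrate over $t\in[0,t_1]$ and average over $\sigma$. We have
\[
-\int_0^{1/4}(\pa_\tau\QQ)(t,\sigma s)\,d\sigma\le\frac{\QQ(t,0)}s,\qquad\QQ(t,\tau)\le C\big(\QQ(t,0)+\HH(t,0)\big)\ \text{ for }\tau\le T,
\]
where the second bound follows from \eqref{dQ} and Gronwall's lemma. Therefore
\[
\HH(t_1,0)\le\int_0^{t_1}\varpi_0(t_1-t)\big(\QQ(t,0)+\HH(t,0)\big)\,dt,\qquad\varpi_0(s):=C\Big(\frac{\eps(s)^2}s+\lambda(s)\Big).
\]
Since $2p>1$, $\varpi_0$ is integrable on $(0,T)$. Thus $\int_0^Te^{-rs}\varpi_0(s)\,ds<1$ for large $r$, and $\varpi:=\sum_{n\ge1}\varpi_0^{*n}$ converges in $L^1(0,T)$. Iterating the inequality and letting $\delta\to0$ as in Step 4 proves \eqref{EI2}. \qed

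\section{Well-posedness and regularity of the limiting equation}\label{S4}

We prove Theorem \ref{T2}. In this section and the next one, we impose finitely many conditions of the form ``$\eps B$ is small''. Each threshold depends only on bounds obtained before. If $\kappa=\infty$, we meet each condition by choosing a new admissible pair. If $\kappa<\infty$, we fix one admissible pair and decrease $B_0$. The earlier bounds remain valid, because the classes $\BB(B)$ are nested.

\medskip\noindent\textbf{Step 1: Smooth kernels.}
Assume in Steps 1 to 3 that $K$ is smooth, so that $b_t\in\mathcal C_b^\infty$. Set $\zeta_t:=K_t*f_t$ and $w_t:=f_0*[Z_t]$. The density $w_t$ is regular with the same constants as $f_0$, and $\pa_tw=L^*w$.

For each path of $Z$, the map $X_0\mapsto X_t$ is a diffeomorphism. Its inverse $\Xi_t$ satisfies $|\Xi_t(x)-x+Z_t|\le BT$. The derivatives of $\Xi_t$, and $\log\det\nabla\Xi_t$, obey deterministic bounds. We have
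\[
f_t(x)=\E\big[f_0(\Xi_t(x))\det\nabla\Xi_t(x)\big].
\]
It follows that $f_t$ is regular and that
\begin{equation}\label{flow}
C^{-1}w_t\le f_t\le Cw_t,\qquad|\nabla f_t|\le Mf_t,
\end{equation}
where $C$ and $M$ depend only on $f_0$, $T$ and the suprema of $|b_t|$, $|\nabla b_t|$, $|\nabla^2b_t|$. We now bound these suprema independently of $K$. We write $\EE$ and $\|\cdot\|$ for $\EE_{w_t}$ and $\|\cdot\|_{w_t}$.

\medskip\noindent\textbf{Step 2: An entropy estimate.}
Let $u:=\sqrt{f_t/w_t}$, so that $\|u\|=1$. We have $|\Delta_z\zeta_t|\le\|\Delta_zf_t\|_{L^1}\le2\|\Delta_z\sqrt{f_t}\|_{L^2}$. With \eqref{conj}, this gives
\begin{equation}\label{G0}
\|\Gamma(\zeta_t)\|_\infty\le C(1+\EE(u)),\qquad\|\Gamma(b_t)\|_\infty\le CB^2(1+\EE(u)).
\end{equation}
Hence $\EE(b_tu)\le CB^2(1+\EE(u))$ by \eqref{Leib}. Lemmas \ref{LA1} and \ref{LA2} yield
\[
\frac d{dt}H(f_t|w_t)\le-c\,\EE(u)+2\int w_t(b_tu)\cdot\nabla u\le-\Big(\frac c2-C\eps^2B^2\Big)\EE(u)+C\lambda B^2.
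\]
For $\eps B$ small, we deduce that $\int_0^T\EE(u)\,dt\le C$.

\medskip\noindent\textbf{Step 3: Weighted Sobolev estimates.}
Let $v_\alpha:=\pa^\alpha f_t/w_t\in\mathcal C_b^\infty$ and
\[
I_n:=\sum_{|\alpha|=n}\|v_\alpha\|^2,\qquad E_n:=\sum_{|\alpha|=n}\EE(v_\alpha).
\]
We show by induction on $n\in\{0,1,2\}$ that
\begin{equation}\label{Sob}
\sup_{t\le T}I_n+\int_0^TE_n\,dt\le C.
\end{equation}
Since $|K_t*\varphi|^2\le\int\varphi^2/w_t$ for every function $\varphi$, we have
\begin{equation}\label{Gj}
\|\nabla^j\zeta_t\|_\infty^2\le CI_j,\qquad\|\Gamma(\nabla^j\zeta_t)\|_\infty\le C(E_j+I_j).
\end{equation}
Assume \eqref{Sob} for the indices $j<n$. The function $\ell:=1+\EE(u)+\sum_{j<n}E_j$ then has a bounded integral over $[0,T]$. The chain rule, together with \eqref{Leib}, \eqref{G0} and \eqref{Gj}, gives
\begin{gather*}
\|\nabla^jb_t\|_\infty^2\le CB^2,\qquad\|\Gamma(\nabla^jb_t)\|_\infty\le CB^2\ell\qquad\text{for }j<n,\\
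\|\nabla^nb_t\|_\infty^2\le CB^2(1+I_n),\qquad\|\Gamma(\nabla^nb_t)\|_\infty\le CB^2\big(E_n+\ell(1+I_n)\big).
\end{gather*}
Here we used that $\nabla^nb_t$ is affine in $\nabla^n\zeta_t$ when $n\ge1$. For $|\alpha|=n$, the vector field $a_\alpha:=\pa^\alpha(b_tf_t)/w_t$ is a linear combination of the products $v_{\alpha'}\pa^{\alpha-\alpha'}b_t$ with $\alpha'\le\alpha$. By \eqref{Leib},
\[
\|a_\alpha\|^2\le CB^2(1+I_n),\qquad\EE(a_\alpha)\le CB^2\big(E_n+\ell(1+I_n)\big).
\]
We have $\pa_t\pa^\alpha f=L^*\pa^\alpha f-\dv(wa_\alpha)$. Lemmas \ref{LA1} and \ref{LA2} therefore give
\[
\frac{dI_n}{dt}\le-cE_n+2\sum_{|\alpha|=n}\int w_t\,a_\alpha\cdot\nabla v_\alpha\le-\Big(\frac c2-C\eps^2B^2\Big)E_n+C\lambda B^2\ell\,(1+I_n).
\]
For $\eps B$ small, Gronwall's lemma proves \eqref{Sob}. In particular,
\begin{equation}\label{Lipb}
\|\nabla b_t\|_\infty+\|\nabla^2b_t\|_\infty\le CB,
\end{equation}
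and the constants in \eqref{flow} do not depend on $K$.

\medskip\noindent\textbf{Step 4: Existence for measurable kernels.}
Let $f^n$ correspond to the smooth kernel $K^n_t:=\rho_{1/n}*K_t$. Since the drifts are bounded, the curves $t\mapsto f^n_t$ are weakly equicontinuous. By \eqref{flow}, along a subsequence, $f^n_t$ converges in $L^1$ for every $t$ to a density $f_t$ satisfying \eqref{flow}. Then $K^n_t*f^n_t=K_t*(\rho_{1/n}*f^n_t)$ converges uniformly to $K_t*f_t$. So the drifts converge, uniformly in $x$, to $b_t=b(t,\cdot,f_t)$, which is $CB$-Lipschitz by \eqref{Lipb}. By Gronwall's lemma, the processes converge to the strong solution of $dX_t=b_t(X_t)\,dt+dZ_t$. This process has marginals $f_t$, hence solves \eqref{MV}.

\medskip\noindent\textbf{Step 5: Uniqueness.}
Any weak solution $\widetilde X$ of \eqref{MV} is of the form \eqref{pert} with $k=1$ and $|e_t|\le CB\|[\widetilde X_t]-f_t\|_{TV}$. Thus $Q$ is bounded, and $Q\le CB^2H$ by Pinsker's inequality. We apply \eqref{EI} with $CB$ in place of $B$. Its left-hand side is finite, and it vanishes if $\eps B$ is small. Hence $\widetilde X$ solves the SDE with the Lipschitz drift $b_t$, and uniqueness follows. \qed

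\section{Optimal propagation of chaos}\label{S5}

We prove Theorem \ref{T3}. Consider an exchangeable weak solution of \eqref{PS}, and write $X^i$ for $X^{i,N}$. For $k\le N$, the first $k$ particles satisfy \eqref{pert} with
\[
e^i_t=b(t,X^i_t,\mu^N_t)-b(t,X^i_t,f_t).
\]
By Section \ref{S4}, Theorem \ref{T1} applies with $CB$ in place of $B$. Denote the corresponding quantities by $H_k(t)$ and $Q_k(t)$. For $k>N$, set $H_k:=H_N$ and $Q_k:=Q_N$. The sequence $(H_k(t))_k$ is nondecreasing. Since $Q_N$ is bounded, $H_N$ is integrable by \eqref{EI}. Under \eqref{log}, it is bounded by \eqref{EI2}.

\begin{Lem}\label{L1}
Whenever $H_N(t)<\infty$, we have for all $k\ge1$
\[
Q_k\le CB^2\Big(k(H_{k+2}-H_k)+H_k+\frac{k^2}{N^2}\Big).
\]
\end{Lem}

\begin{proof}
It suffices to treat $k\le N$. We omit $t$, and write $\E_k$ for the conditional expectation given $(X^1,\dots,X^k)$. Set $\overline K(x,y):=K(x-y)-K*f(x)$, which is bounded by $2$. For $i\le k$, let
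\[
U_i:=\frac1N\sum_{j\le k}\overline K(X^i,X^j),\qquad V_i:=\frac1N\sum_{j>k}\overline K(X^i,X^j).
\]
By Taylor's formula,
\[
\big|e^i-\nabla_\zeta\Phi\big(X^i,K*f(X^i)\big)V_i\big|\le CB\big(|U_i|+|V_i|^2\big).
\]
Let $\eta$ be the relative entropy of the conditional law of $(X^j)_{k<j\le(k+2)\wedge N}$, given the first $k$ particles, with respect to the product of copies of $f$. By the chain rule, $\E\eta=H_{k+2}-H_k$. The functions $y\mapsto\overline K(x,y)$ and $(y,y')\mapsto\overline K(x,y)\cdot\overline K(x,y')$ are centered under $f$ and $f^{\otimes2}$. Exchangeability and Pinsker's inequality thus give
\[
|\E_kV_i|\le C\sqrt\eta,\qquad\E_k|V_i|^2\le\frac4N+C\sqrt\eta.
\]
Hence $|\E_ke^i|^2\le CB^2(\eta+N^{-2}+|U_i|^2)$.

Under $f^{\otimes k}$ and given $x_i$, the terms $j\ne i$ of $U_i$ are independent and centered. By Hoeffding's inequality, $\exp(cN^2|U_i|^2/k)$ has expectation at most $C$ under $f^{\otimes k}$. The Donsker-Varadhan inequality yields $\E|U_i|^2\le Ck(1+H_k)/N^2$. We conclude by summing over $i\le k$ and using $k\le N$.
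\end{proof}

\noindent\textbf{Proof of \eqref{main}.}
Fix $n\le N$ and set
\[
a_k:=(k+n)^{-4},\qquad\mathbf H:=\sum_{k\ge1}a_kH_k,\qquad\mathbf Q:=\sum_{k\ge1}a_kQ_k.
\]
A summation by parts gives
\[
\sum_{k\ge1}ka_k(H_{k+2}-H_k)\le\sum_{k\ge3}k(a_{k-2}-a_k)H_k\le C\mathbf H.
\]
Since $\sum_kk^2a_k\le1/n$, Lemma \ref{L1} implies that
\begin{equation}\label{QH}
\mathbf Q\le CB^2\Big(\mathbf H+\frac1{nN^2}\Big).
\end{equation}
The constants in \eqref{EI} do not depend on $k$, so we can sum these inequalities against $a_k$. We obtain
\[
\int_0^Te^{-\theta t}\mathbf H\,dt\le C\eps^2B^2\int_0^Te^{-\theta t}\Big(\mathbf H+\frac1{nN^2}\Big)dt.
\]
The left-hand side is finite. For $\eps B$ small, it follows that $\int_0^T\mathbf H\,dt\le C/(nN^2)$. Finally, $\mathbf H\ge H_n\sum_{k\ge n}a_k\ge cH_n/n^3$, which proves \eqref{main} for $n$ particles.

Under \eqref{log}, we sum \eqref{EI2} instead. With \eqref{QH}, this gives $\mathbf H\le C\varpi*(\mathbf H+n^{-1}N^{-2})$. Since $\mathbf H$ is bounded and $\varpi$ is integrable, iteration yields $\sup_t\mathbf H\le C/(nN^2)$.

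\medskip\noindent\textbf{Proof of \eqref{main2}.}
Since $b_t$ is Lipschitz, $\sup_t|X^1_t-\overline X^1_t|\le C\int_0^T|e^1_t|\,dt$. Lemma \ref{L1} gives $\E|e^1_t|^2=Q_N/N\le C(1+H_N)/N$, and the second estimate follows from \eqref{main}.

For the first one, it suffices to consider a $1$-Lipschitz $\varphi\in\mathcal C_b^\infty$. Let $U$ solve the backward Kolmogorov equation on $[0,t]$ for the noise $Z$ and the smooth drift $\rho_\delta*b_s$, with terminal value $\varphi$. By \eqref{Lipb}, $|\nabla U|\le C$ uniformly in $\delta$. Itô's formula, applied to $X^1$ and to $\overline X^1$, gives
\[
\E\varphi(X^1_t)-\E\varphi(\overline X^1_t)=\int_0^t\E\big[e^1_s\cdot\nabla U(s,X^1_s)\big]\,ds+O(\delta).
\]
Conditioning on $X^1_s$ bounds the integral by $C\int_0^TQ_1^{1/2}\,ds$. Since $Q_1\le C(H_3+N^{-2})$, this is at most $C/N$. We then let $\delta\to0$.

\medskip\noindent\textbf{Existence of an exchangeable weak solution.}
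Fix $N$. Choose kernels $K^n$, bounded by $1$ and Lipschitz in $x$ uniformly in $t$, with $K^n(t,0)=K(t,0)$ and $K^n\to K$ almost everywhere. The drifts $\mathbf b^n$ of the associated systems on $(\R^d)^N$ converge almost everywhere to the drift $\mathbf b$ of \eqref{PS}. The strong solutions $\mathbf X^n=\mathbf X_0+\mathbf Z+\mathbf A^n$ are exchangeable, and the $\mathbf A^n$ are uniformly Lipschitz in time. Along a subsequence, $(\mathbf X_0,\mathbf Z,\mathbf A^n)$ converges in law to an exchangeable triple $(\mathbf X_0,\mathbf Z,\mathbf A)$. In the filtration of this triple, $\mathbf Z$ is still a Lévy process. Set $\mathbf X:=\mathbf X_0+\mathbf Z+\mathbf A$.

Theorem \ref{T1}, with reference drift $0$, bounds $\int_0^TH([\mathbf X^n_t]|w_t^{\otimes N})\,dt$ uniformly in $n$. The same bound holds for $\mathbf X$ by lower semicontinuity. The space-time densities with respect to $w_t^{\otimes N}d\mathbf x\,dt$ are thus uniformly integrable. Hence
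\[
\lim_{l\to\infty}\sup_n\E\int_0^T|\mathbf b^l-\mathbf b|(t,\mathbf X^n_t)\,dt=0,
\]
and likewise for $\mathbf X$. In $\E|\mathbf A^n_t-\int_0^t\mathbf b^l(s,\mathbf X^n_s)\,ds|$, we let first $n$ and then $l$ tend to infinity. This gives $\mathbf A_t=\int_0^t\mathbf b(s,\mathbf X_s)\,ds$. \qed

\section{Failure of propagation of chaos and optimality of the rate}\label{S6}

We prove Theorem \ref{T4} and Proposition \ref{P1}. Consider \eqref{PS} with the drift \eqref{Kur}, and set
\[
r:=\Rea\psi(\xi),\qquad\vartheta_j:=\xi\cdot X^j_t,\qquad m_p:=\frac1N\sum_{j=1}^Ne^{ip\vartheta_j},\qquad S:=N|m_1|^2\in[0,N].
\]
The drift of $\vartheta_j$ is $-B|\xi|\Ima(e^{i\vartheta_j}\overline m_1)$, and $\pa_{\vartheta_j}S=-2\Ima(e^{i\vartheta_j}\overline m_1)$. For $j\ne l$, the function $e^{i(\vartheta_j-\vartheta_l)}$ is an eigenfunction of the generator of the noises, with eigenvalue $-2r$. The generator $\mathcal G$ of the system therefore satisfies
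\begin{equation}\label{GS}
\mathcal GS=B|\xi|\big(S-N\Rea(m_2\overline m_1^2)\big)+2r(1-S)\ge B|\xi|S(1-|m_2|)+2r(1-S).
\end{equation}

\begin{Lem}\label{L2}
Let $B>2\kappa$, and let $|\xi_n|\to\infty$ with $\Rea\psi(\xi_n)/|\xi_n|\to\kappa$. There exists $c_*=c_*(\kappa,B)>0$ such that, for all $N$, $T$ and every absolutely continuous initial law on $(\R^d)^N$, the system with $\xi=\xi_n$ satisfies
\[
\int_0^T\E|m_2|^2\,dt\ge c_*T\quad\text{for all large }n.
\]
\end{Lem}

\begin{proof}
Fix $a\ge32$ such that $B>(2+32/a)\kappa$, and let $W:=S/(S+a)$. Suppose that one particle jumps by $z$, and let $S'$ be the new value of $S$. Then $|\sqrt{S'}-\sqrt S|\le2$, so $S+a\le2(S'+a)$. Moreover,
\[
(S'-S)^2\le8\,|e^{i\xi\cdot z}-1|^2\,\frac{NS+1}{N^2}.
\]
Since $\int|e^{i\xi\cdot z}-1|^2\,d\nu(z)+\xi\cdot\Sigma\xi=2r$, the predictable quadratic variation of $S$ grows at rate at most $16r(S+1)$. The second order Taylor remainders of $W$ and of $\log(S+a)$ are bounded below by $-2a(S'-S)^2/(S+a)^3$ and $-2(S'-S)^2/(S+a)^2$ respectively. With \eqref{GS} and $a\ge32$, we obtain
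\begin{align}
\mathcal GW&\ge\frac{ar(1-3S)}{(S+a)^2}\ge r\Big(\frac1a-4W\Big),\label{GW}\\
\mathcal G\log(S+a)&\ge\Big(B|\xi|-\Big(2+\frac{32}a\Big)r\Big)W-B|\xi|\,|m_2|.\label{GV}
\end{align}
At time $0$, the Riemann-Lebesgue lemma gives $\E S\to1$ and $\E S^2\to2-1/N$ as $n\to\infty$. By the Cauchy-Schwarz inequality, $(\E S)^2\le\E W\;\E[S(S+a)]$. Hence $\E W\ge1/(4a)$ at time $0$, for large $n$. By \eqref{GW}, this bound persists at all times. Integrating \eqref{GV}, we find for large $n$
\[
B\int_0^T\E|m_2|\,dt\ge\frac T{4a}\Big(B-\Big(2+\frac{32}a\Big)\frac{\Rea\psi(\xi_n)}{|\xi_n|}\Big)-\frac{\log(1+N/a)}{|\xi_n|}.
\]
The right-hand side converges to a positive multiple of $T$ which depends only on $\kappa$ and $B$. We conclude by Jensen's inequality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4} (1).}
By exchangeability, $\E|m_2|^2=\frac1N+(1-\frac1N)\E\cos2(\vartheta_1-\vartheta_2)$. For $N\ge2/c_*$ and large $n$, Lemma \ref{L2} gives
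\[
\int_0^T\E\cos2(\vartheta_1-\vartheta_2)\,dt\ge\frac{c_*T}2.
\]
The dynamics commutes with the translation of all particles by $\pi\xi_n/(2|\xi_n|^2)$. This translation changes the sign of $e^{2i\vartheta_1}$, and changes the initial density by $o(1)$ in $L^1$. Hence $\E e^{2i\vartheta_1}\to0$ as $n\to\infty$, uniformly in $t$.

Let $\mu_t$ be any family of probability measures on $\R^d$, and $d_t:=\|F^{2,N}_t-\mu_t^{\otimes2}\|_{TV}$. Then $|\widehat\mu_t(2\xi_n)|\le d_t+o(1)$, and
\[
\E\cos2(\vartheta_1-\vartheta_2)\le|\widehat\mu_t(2\xi_n)|^2+d_t\le2d_t+o(1),
\]
where the error term does not depend on $(\mu_t)$. Thus $\int_0^Td_t\,dt\ge c_*T/8$ for large $n$. It remains to take $\mu_t=f_t$. \qed

\begin{Rq}
This proof applies to any exchangeable and absolutely continuous initial law. It follows that, if $B>2\kappa$, the convergence can be arbitrarily slow for a single kernel. Given $\delta_N\to0$, split $[0,T)$ into consecutive intervals $I_l$, and choose $N_l\uparrow\infty$ with $\delta_{N_l}\le|I_l|^2$. On $I_l$, use the frequency provided by the proof for $N_l$ particles. The time-integrated error at $N=N_l$ is then at least $c\sqrt{\delta_{N_l}}$.
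\end{Rq}

From now on, $f_0$ is the convolution of $\rho$ with a density whose Fourier transform has compact support, such as a product of Fejér kernels. Then $f_0$ is regular. For large $|\xi|$, the Fourier transform of $w_t=f_0*[Z_t]$ vanishes at $\xi$ and $2\xi$.

\medskip\noindent\textbf{Proof of Theorem \ref{T4} (2).}
Fix $B_1\in(2\kappa,B)$ and a unit vector $\omega$. For $s\in(0,1)$, set
\begin{gather*}
K(x):=\big(\sqrt{1-s^2}\,\sin(\xi\cdot x),\ s\cos(2\xi\cdot x),\ s\sin(2\xi\cdot x)\big),\\
\Phi(\zeta):=-\frac{B_1\zeta_1}{\sqrt{1-s^2}}\,\frac\xi{|\xi|}+s(\zeta_2^2+\zeta_3^2)\,\omega.
\end{gather*}
We fix $s$ so small that this drift belongs to $\BB(B)$ for all $\xi$. For large $|\xi|$ we have $K*w_t=0$, so the solution to \eqref{MV} has marginals $f_t=w_t$.

In the particle system, the drift is the sum of \eqref{Kur}, with $B_1$ in place of $B$, and of $s^3|m_2|^2\omega$. The latter term is common to all particles, so it does not affect $|m_2|$, and Lemma \ref{L2} applies. The sine terms sum to zero over the particles, so each of them has mean zero by exchangeability. Write $X^1_T=Y+Y'$ with $Y:=X^1_0+Z^1_T$. Then $|Y'|\le BT$ and, for $\xi=\xi_n$ with $n$ large,
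\[
\E[\omega\cdot Y']=s^3\int_0^T\E|m_2|^2\,dt\ge s^3c_*T.
\]
Let $\varphi(x):=R\tanh(\omega\cdot x/R)$. We have
\[
\E\big|\varphi(Y+Y')-\varphi(Y)-\omega\cdot Y'\big|\le BT\,\E\tanh^2\Big(\frac{|Y|+BT}R\Big).
\]
The law of $Y$ is $w_T$, which depends neither on $N$ nor on $\xi$. We fix $R$ so that the right-hand side is at most $s^3c_*T/2$. Then $\E\varphi(X^1_T)-\int\varphi f_T\ge s^3c_*T/2$. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{P1}.}
Take the drift \eqref{Kur} with a fixed large $\xi$, so that $f_t=w_t$. Let $\widetilde m_p$ be defined like $m_p$, with the independent particles $X^j_0+Z^j_t$. For $p\in\{1,2\}$, we have $\|\widetilde m_p\|_{L^4}\le CN^{-1/2}$ and $|m_p-\widetilde m_p|\le C\int_0^t|m_1|\,ds$. Gronwall's lemma gives $\|m_p\|_{L^4}\le CN^{-1/2}$. By \eqref{GS}, the function $y:=\E S-1$ satisfies
\[
\dot y=B|\xi|+(B|\xi|-2r)\,y+O(N^{-1/2}),\qquad y(0)=0.
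\]
Hence $y(t)\ge ct$ on $[0,T]$ for large $N$. Let $S_k:=k^{-1}|\sum_{j\le k}e^{i\vartheta_j}|^2$. By exchangeability, for $k\ge2$,
\[
\E S_k-1=\frac{k-1}{N-1}\,y(t)\ge\frac{ctk}{2N}.
\]
Under $f_t^{\otimes k}$, the variable $S_k$ has mean $1$. By Hoeffding's inequality, it has an exponential moment bounded uniformly in $k$. Thus $\log\int e^{\sigma(S_k-1)}f_t^{\otimes k}\le C\sigma^2$ for small $\sigma>0$. The Donsker-Varadhan inequality gives
\[
H\big(F^{k,N}_t\,\big|\,f_t^{\otimes k}\big)\ge\sigma\,\frac{ctk}{2N}-C\sigma^2.
\]
We conclude by taking for $\sigma$ a small multiple of $tk/N$. \qed

\appendix

\section{Estimates on the Dirichlet form of a Lévy process}\label{SA}

We use the operators $L^*$ and $L_0^*$ of Section \ref{S3}. The first lemma is standard.

\begin{Lem}\label{LA1}
Let $g$ be a regular density and $h,v\in\mathcal C_b^\infty$, with $\inf h>0$. Then
\begin{align*}
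\int\big(\log h\;L_0^*(hg)-h\,L_0^*g\big)&=-\int\nb\Big[g^z\Big(h^z\log\frac{h^z}h-h^z+h\Big)\Big],\\
\int\big(2v\cdot L_0^*(vg)-|v|^2L_0^*g\big)&=-\int\nb\big[g^z|\Delta_zv|^2\big].
\end{align*}
If $L_0^*$ is replaced by $L^*$, both relations hold with $\le$ in place of $=$.
\end{Lem}

\begin{proof}
For smooth $\Lambda$ and $U$, we have
\[
L_0^*\Lambda(U)-\nabla\Lambda(U)\cdot L_0^*U=\nb\big[\Lambda(U^z)-\Lambda(U)-\nabla\Lambda(U)\cdot\Delta_zU\big].
\]
Apply this to $\Lambda(p,q)=p\log(p/q)$ with $U=(hg,g)$, and to $\Lambda(p,q)=|p|^2/q$ with $U=(vg,g)$. Then integrate, using $\int L_0^*\varphi=0$. The constant drift in $L^*$ does not contribute. The large jumps add nonpositive terms, because both functions $\Lambda$ are convex.
\end{proof}

If $g$ is regular and $|\nabla g|\le Mg$, then $|\Delta_z\sqrt g|\le C|z|\sqrt g$ for $|z|\le1$. Hence, for $\varphi\in\mathcal C_b^\infty$,
\begin{equation}\label{conj}
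\int\Gamma(\sqrt g\,\varphi)\le C\big(\EE_g(\varphi)+\|\varphi\|_g^2\big).
\end{equation}
The next lemma shares one derivative between two factors. It contains no term $\|v\|_g$, which is what makes Theorem \ref{T1} dimension-free.

\begin{Lem}\label{LA2}
Let $g$ be a regular density with $|\nabla g|\le Mg$, and let $(\eps,\lambda)$ be admissible. For every vector field $a\in\mathcal C_b^\infty$ and every function $v\in\mathcal C_b^\infty$,
\[
\Big|\int g\,a\cdot\nabla v\Big|\le C\big(\eps^2\EE_g(a)+\lambda\|a\|_g^2\big)^{1/2}\,\EE_g(v)^{1/2},
\]
where $C$ depends only on $Z$ and $M$.
\end{Lem}

\begin{proof}
\textbf{Step 1: A local Poincaré inequality.}
Let $Y$ be the symmetric Lévy process with exponent $\Psi$. Its generator is $L^s\varphi=\frac12\nb[\Delta_z\varphi+\Delta_{-z}\varphi]$, and $\int\varphi L^s\chi=-\frac12\int\nb[\Delta_z\varphi\,\Delta_z\chi]$. Set $v_y:=v(\cdot+y)$ and $\phi(y):=\|v_y-v\|_g^2$. Then
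\[
L^s\phi(y)=\frac12\int g\,\nb\big[|\Delta_zv_y|^2+|\Delta_{-z}v_y|^2\big]-\int\nb\big[\Delta_z\big(g(v_y-v)\big)\,\Delta_zv_y\big].
\]
For $|z|\le1$, we have
\[
\big|\Delta_z\big(g(v_y-v)\big)\big|\le Cg\big(|\Delta_zv_y|+|\Delta_zv|+|z|\,|v_y-v|\big).
\]
Moreover $g(x-y)\le e^{M|y|}g(x)$. It follows that
\[
L^s\phi(y)\le Ce^{M|y|}\EE_g(v)+C\phi(y).
\]
The jumps of $Y$ are bounded, so $Y$ has all exponential moments. Since $\phi(0)=0$, Dynkin's formula and Gronwall's lemma give $\E\phi(Y_1)\le C\EE_g(v)$. By \eqref{adm}, $e^{-\Psi}$ is integrable. Thus $Y_1$ has a continuous density, which is positive at $0$. We deduce that, for some $r_0\in(0,1]$ depending only on $Z$,
\[
\int_{|y|\le r_0}\phi(y)\,dy\le C\EE_g(v).
\]
Let $\chi$ be a smooth probability density supported in $\{|y|\le r_0\}$. Set $v_0:=\chi*v$ and $v_1:=v-v_0$. Then $\nabla v_0=\int\nabla\chi(y)(v_{-y}-v)\,dy$ and $v_1=-\int\chi(y)(v_{-y}-v)\,dy$. Also, $\EE_g(v_0)\le e^M\EE_g(v)$ by Jensen's inequality. Therefore
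\begin{equation}\label{Poinc}
\|\nabla v_0\|_g^2+\|v_1\|_g^2+\EE_g(v_1)\le C\EE_g(v).
\end{equation}

\noindent\textbf{Step 2: Plancherel's theorem.}
We write
\[
\int g\,a\cdot\nabla v=\int g\,a\cdot\nabla v_0-\frac12\int v_1\,a\cdot\nabla g+\int(\sqrt g\,a)\cdot\nabla(\sqrt g\,v_1).
\]
By \eqref{Poinc}, the first two terms are bounded by $C\|a\|_g\EE_g(v)^{1/2}$. For the unitary Fourier transform, $\int\Psi|\widehat\varphi|^2=\frac12\int\Gamma(\varphi)$. By \eqref{adm} and the Cauchy-Schwarz inequality, the third term is bounded by
\[
\Big(\int(\eps^2\Psi+\lambda)\,\big|\widehat{\sqrt g\,a}\big|^2\Big)^{1/2}\Big(\int\Psi\,\big|\widehat{\sqrt g\,v_1}\big|^2\Big)^{1/2}.
\]
We conclude with \eqref{conj}, \eqref{Poinc} and $\lambda\ge1+\eps^2$.
\end{proof}

\end{document}
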